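\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\kw}[1]{\textsf{#1}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator*{\opt}{opt}

\title{The Values of Mean-Payoff Games on Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mean-payoff game on a priced timed automaton, two players choose delays and
transitions in order to minimize, respectively maximize, the long-run average price.
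These games are undecidable in general. The subclasses that have been solved have
values of a simple form, such as rational numbers and piecewise affine functions.
We determine which values occur in general. A real number is the value of a game
with integer prices if and only if it can be computed to precision $2^{-n}$ in time
$2^{O(n)}$. A function is a value function if and only if it can be computed in this
time and is Lipschitz on each clock region. For example, $\pi$ is the exact value of
a game with price-rates $0$ and $1$, and transcendental values already occur with
three clocks. It follows that the number of clocks induces an infinite hierarchy of
values, and that optimal strategies can exist without any of them being computable.
We also show that value iteration with $k$ clocks and horizon $H$ has worst-case
error $H^{-1/(k\pm O(1))}$, and that the gain-bias optimality equations can fail to
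have any solution even when all clock constraints are non-strict.
\end{abstract}

\section{Introduction}

A mean-payoff game on a finite weighted graph is a contest between two players, Min
and Max, over the long-run average weight of an infinite path. It is a basic model of
optimal controller synthesis, and its structure is well understood~\cite{EM79,ZP96}.
The value is rational. Both players have positional optimal strategies. The value of
the $H$-step game, divided by $H$, converges to the mean-payoff value at rate $O(1/H)$.
Finally, the value is certified by a solution of Howard's optimality
equations~\cite{How60}, which assign a \emph{gain} and a \emph{bias} to every state.

We ask what remains of this theory when the graph is the configuration graph of a
timed automaton~\cite{AD94}. Bouyer, Brinksma and Larsen~\cite{BBL04} solved the
one-player case, and Jurdzi\'nski and Trivedi~\cite{JT08} solved the case in which the
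price is the elapsed time. Both reduce the problem to a finite graph. Bouyer et
al.~\cite{BBJLR08} solved games with strong resets by showing that the optimality
equations have definable solutions. Brenguier, Cassez and Raskin~\cite{BCR14} proved
undecidability in general. Guha, Jurdzi\'nski, Krishna and Trivedi~\cite{GJKT16},
whose model we use, proved undecidability with three clocks and binary price-rates.
They also showed how to solve a game when its boundary region abstraction has a
regionally constant gain and a regionally affine bias, and applied this to games with
one clock and binary price-rates.

More is known about reachability-price objectives. With one clock, their value
functions are piecewise affine and computable~\cite{MPR25}. With two clocks the value
problem is undecidable~\cite{GOVW25}. The value cannot be approximated in
general~\cite{GO24}, but it can be for almost-divergent games~\cite{BJM15,BMR18} and
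for time-bounded games~\cite{VO26}.

Undecidability says little about the form of a solution. It is compatible with every
game having a rational value and a finitely representable value function, which we
are merely unable to find. Any symbolic method, and dynamic programming in particular,
has to choose a class of functions in which to look for the solution. So we need to
know which functions occur.

Our main result, Theorem~\ref{thm:main}, gives the complete answer. \emph{The value
functions of mean-payoff games on timed automata are exactly the functions that are
Lipschitz on each region and computable to precision $2^{-n}$ in time $2^{O(n)}$.}
Thus $\pi$, $e$ and $\zeta(3)$ are values. The functions $\xi^2$, $e^\xi$ and
$\xi^2\sin(1/\xi)$ are value functions, and the last of these is not definable in any
o-minimal structure. The theorem is in the spirit of Hochman and Meyerovitch's
characterization of the entropies of multidimensional shifts of finite
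type~\cite{HM10}, with a complexity class in place of a computability class.
The theorem and its proof also show that the finite theory breaks down in four ways.
\begin{enumerate}[label=(\roman*)]
\item A game with three clocks and binary price-rates can have the transcendental
value $\log_2 3$ (Proposition~\ref{prop:log}).
\item No fixed number of clocks produces all values. For the hardest fixed game with
$k$ clocks, approximating the value within $\varepsilon$ takes time
$(1/\varepsilon)^{\Theta(k)}$, with no complexity-theoretic assumption
(Theorems~\ref{thm:upper} and~\ref{thm:hier}).
\item The error of value iteration is always $O(H^{-1/(k+1)})$ and, for $k\geq5$, can be
$\Omega(H^{-1/(k-3)})$. In the games that attain the lower bound, the optimality
equations have no real solution (Theorems~\ref{thm:upper} and~\ref{thm:slow}).
\item There is a game of value $0$ in which Min has optimal strategies, all of which
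use a non-computable delay (Theorem~\ref{thm:specker}).
\end{enumerate}

The necessity of the two conditions follows from standard properties of regions. The
substance of the theorem is their sufficiency. As in earlier undecidability
proofs~\cite{BBR05,BBM06,GJKT16}, one player runs a computation on clock values and
the other may punish a violated linear equation. In those proofs any positive penalty
will do. That is not enough here. The penalty is only proportional to the error, so a
player who has something to gain can afford a small error at every step, and one
automaton must run exponentially long computations at every precision. We let the
computing player choose a scale $h=2^{-n}$ and make his possible gain proportional
to $h$. We then give an error-correcting simulation that tolerates an error of $h/8$
in every step, however long it runs. Since this tolerance is a fixed fraction of the
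scale, the game has the prescribed value exactly.

The paper is organized as follows. Section~\ref{sec:prelim} defines the games and
states the main theorem. Section~\ref{sec:upper} proves necessity.
Section~\ref{sec:reg} introduces register games and compiles them into timed automata.
Section~\ref{sec:univ} proves sufficiency, and Section~\ref{sec:lower} proves the lower
bounds. The appendices contain a standard simulation of Turing machines and the
extension to mean payoff per time unit.

\section{Mean-Payoff Games on Timed Automata}\label{sec:prelim}

\subsection{Mean-Payoff Games}

A \emph{game arena} has a set of states, each owned by Min or by Max. Each state $s$
has a non-empty set of available actions. An available action $a$ determines a
successor $s'$, written $s\xrightarrow{a}s'$, and a price $\pi(s,a)$. The sets of
states and actions may be uncountable, but prices will always be bounded. A
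\emph{strategy} of a player selects an available action after every finite play that
ends in one of that player's states.

For an infinite play $\langle s_0,a_1,s_1,\dots\rangle$, Min wants to minimize the
limit superior of $\frac1j\sum_{i<j}\pi(s_i,a_{i+1})$, and Max wants to maximize its
limit inferior. The \emph{upper value} $\Val^*(s)$ is the infimum of the bounds that
Min can guarantee from $s$. The \emph{lower value} $\Val_*(s)\leq\Val^*(s)$ is the
supremum of the bounds that Max can guarantee. When they agree, the game is
\emph{determined} and we write $\Val(s)$. A strategy is \emph{optimal} at $s$ if it
guarantees $\Val(s)$.

Write $\opt$ for $\inf$ at states of Min and for $\sup$ at states of Max.
\emph{Value iteration} computes the optimal total price $V_H$ of the $H$-step game:
\[
V_0(s)=0,\qquad V_{H+1}(s)=\opt\{\pi(s,a)+V_H(s') : s\xrightarrow{a}s'\}.
\]
The \emph{optimality equations} for real-valued functions $G$ (gain) and $B$ (bias) are
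\begin{align*}
G(s)&=\opt\{G(s') : s\xrightarrow{a}s'\},\\
B(s)&=\opt\{\pi(s,a)-G(s)+B(s') : s\xrightarrow{a}s' \text{ and } G(s')=G(s)\}.
\end{align*}
We use the following facts about finite arenas.

\begin{theorem}[\cite{EM79,ZP96}]\label{thm:finite}
On a finite arena with $M$ states and prices in $[-W,W]$, the mean-payoff game is
determined, both players have optimal strategies, and
$|V_H(s)-H\cdot\Val(s)|\leq 2MW$ for all $s$ and $H$.
\end{theorem}

\subsection{Priced Timed Game Arenas}

\para{Clocks and regions}
A \emph{valuation} $\nu$ assigns a non-negative real to each clock of a finite
non-empty set. A \emph{clock constraint} is a conjunction of conditions $x\bowtie i$
and $x-x'\bowtie i$, where $x,x'$ are clocks, $i\in\Z$ and
${\bowtie}\in\{<,\leq,=,\geq,>\}$. It is \emph{non-strict} if it uses neither $<$ nor
$>$. As in~\cite{GJKT16}, all clocks are bounded by an integer $K$. Two valuations lie
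in the same \emph{region} if they satisfy the same clock constraints. In particular, a
region of the cube $[0,1]^d$ is given by the relative order of $0,\xi_1,\dots,\xi_d,1$.
We write $\|\cdot\|$ for the maximum norm.

\begin{definition}
A \emph{priced timed game arena} (PTGA) has finitely many clocks, locations and edges.
A location $\ell$ has an owner, a clock constraint called its invariant, and a
price-rate $p(\ell)\in\Z$. An edge $a$ has a source and a target location, a clock
constraint called its guard, a set of clocks to reset, and a price $p(a)\in\Z$.
The PTGA is \emph{binary-priced} if all its price-rates are $0$ or $1$.
\end{definition}

The states are the pairs $(\ell,\nu)$ such that $\nu$ satisfies the invariant of
$\ell$. An action is a pair $(t,a)$ of a delay $t\geq0$ and an edge leaving $\ell$. It
leads to the target of $a$, with the valuation obtained from $\nu+t$ by the resets of
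$a$. It is available if the invariant holds throughout the delay, $\nu+t$ satisfies
the guard, and the result is a state. Its price is $p(\ell)\,t+p(a)$. We assume that
every state has an available action. Allowing rational prices would only multiply
values by rational constants.

\subsection{Value Functions}

Let $d\geq0$ and $f:[0,1]^d\to\R$. For $d=0$, such a function is just a real number.
A PTGA \emph{realizes} $f$ if it has a location $\ell$ such that, for all
$\xi\in[0,1]^d$, the pair $(\ell,(\xi,\mathbf 0))$ is a state and
\[
\Val(\ell,(\xi,\mathbf 0))=f(\xi).
\]
Here the first $d$ clocks hold $\xi$ and any other clocks are $0$. We call $f$
\emph{regionally Lipschitz} if its restriction to each region is Lipschitz.

Let $D_n=([0,1]\cap2^{-n}\Z)^d$. We say that $f$ is \emph{computable in time $T(n)$}
if a multitape Turing machine, given $n$ and $\xi\in D_n$, outputs within $T(n)$ steps
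an integer $F(n,\xi)$ such that
\[
|f(\xi)-2^{-n}F(n,\xi)|\leq2^{-n}.
\]
We call $f$ \emph{$\E$-computable} if it is computable in time $O(2^{cn})$ for some
constant $c$. For real numbers and Lipschitz functions this is the usual notion of
computable analysis~\cite{Ko91}.

\begin{theorem}\label{thm:main}
A function $f:[0,1]^d\to\R$ is realized by a PTGA if and only if it is regionally
Lipschitz and $\E$-computable.

In particular, a real number is the value of a PTGA at a state $(\ell,\mathbf 0)$ if
and only if it is $\E$-computable. In this case the PTGA can be chosen binary-priced,
with non-strict constraints, and with optimal strategies for both players at
$(\ell,\mathbf 0)$.
\end{theorem}

\section{Refined Region Graph Abstraction}\label{sec:upper}

In this section we fix a PTGA with $k$ clocks, and an integer $W\geq1$ that bounds the
absolute values of its rates and edge prices. Constants hidden in $O(\cdot)$ may depend
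on the PTGA.

For $N\geq1$, write $\nu\approx_N\nu'$ if the two valuations satisfy the same
conditions $x\bowtie i/N$ and $x-x'\bowtie i/N$ with $i\in\Z$. This is region
equivalence after a change of time unit. So it has $O(N^k)$ classes $[\nu]$, and it is
a time-abstract bisimulation~\cite{AD94}: if $\nu\approx_N\nu'$ and $(t,a)$ is available
at $(\ell,\nu)$, then some $(t',a)$ with $\nu+t\approx_N\nu'+t'$ is available at
$(\ell,\nu')$, and the two successors are equivalent.

We define a finite arena $\Gamma_N$ whose states are the classes $[s]=(\ell,[\nu])$.
Fix a clock $x$. Each action $(t,a)$ available at $(\ell,\nu)$ gives an action
$([\nu+t],a)$ of $\Gamma_N$. It leads to the class of the successor, and its price is
\[
p(a)+p(\ell)\cdot\frac{\lfloor N(\nu(x)+t)\rfloor-\lfloor N\nu(x)\rfloor}{N}.
\]
This price depends only on $a$ and the two classes. It is at most $W(K+1)$ in absolute
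value, and it is within $W/N$ of the true price. We write $\Val^N$ and $V^N_H$ for the
values in $\Gamma_N$.

\begin{lemma}\label{lem:refine}
The mean-payoff game on the PTGA is determined. For every state $s$,
\[
|\Val(s)-\Val^N([s])|\leq W/N\qquad\text{and}\qquad |V_H(s)-V^N_H([s])|\leq HW/N .
\]
\end{lemma}
\begin{proof}
A player can follow an optimal strategy of $\Gamma_N$ by applying it to the classes of
the play so far and choosing a delay that realizes the selected action. The resulting
play projects to a play of $\Gamma_N$ consistent with that strategy, and corresponding
prices differ by at most $W/N$. Hence
\[
\Val^N([s])-W/N\leq\Val_*(s)\leq\Val^*(s)\leq\Val^N([s])+W/N .
\]
Letting $N\to\infty$ gives determinacy. The bound on $V_H$ follows by induction on $H$.
\end{proof}

The next proof uses the familiar automorphisms of $(\R,<,+1)$, see~\cite{BL12}.
Vialard and Ouaknine~\cite{VO26} prove Lipschitz continuity for time-bounded
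reachability-price games.

\begin{lemma}\label{lem:lip}
If $(\ell,\nu)$ and $(\ell,\nu')$ are states with $\nu,\nu'$ in the same region, then
$|\Val(\ell,\nu)-\Val(\ell,\nu')|\leq2W\|\nu-\nu'\|$.
\end{lemma}
\begin{proof}
Let $\delta=\|\nu-\nu'\|$. Put $\psi(i)=i$ and $\psi(i-\nu(x))=i-\nu'(x)$ for all
integers $i$ and clocks $x$. As $\nu$ and $\nu'$ are in the same region, $\psi$ is well
defined and strictly increasing. Extend it by linear interpolation. We obtain an
increasing bijection of $\R$ with $\psi(\theta+1)=\psi(\theta)+1$ and
$|\psi(\theta)-\theta|\leq\delta$. For $i\in\Z$ we have $\theta-\theta'\bowtie i$ if and
only if $\psi(\theta)-\psi(\theta')\bowtie i$.

Describe a play from $(\ell,\nu)$ by its edges and the absolute times at which they
are taken, and regard clock $x$ as having been reset at time $-\nu(x)$. Every clock
constraint compares differences of times with integers. So applying $\psi$ to all times
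is a bijection from the plays starting at $(\ell,\nu)$ to those starting at
$(\ell,\nu')$. It preserves prefixes and locations, and therefore maps strategies to
strategies. It changes each delay by at most $2\delta$, and each price by at most
$2W\delta$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an integer $\gamma$, independent of the PTGA, such that every function
realized with $k$ clocks is regionally Lipschitz and computable in time
$O(2^{\gamma kn})$. Moreover, $|V_H(s)/H-\Val(s)|=O(H^{-1/(k+1)})$, uniformly in $s$.
\end{theorem}
\begin{proof}
The Lipschitz property is Lemma~\ref{lem:lip}. By Lemma~\ref{lem:refine} and
Theorem~\ref{thm:finite},
\[
|V^N_H([s])/H-\Val(s)|\leq W/N+O(N^k/H).
\]
With $N=2^{n+2}W$ and a suitable $H=O(N^{k+1})$, the right side is at most $2^{-n-1}$.
Rounding $V^N_H([s])/H$ to the nearest multiple of $2^{-n}$ then gives the required
precision. Building $\Gamma_N$ and running $H$ iterations takes time polynomial in
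$N^k$, of a degree that does not depend on the PTGA.

The same two results give $|V_H(s)/H-\Val(s)|\leq2W/N+O(N^k/H)$ for all $N$ and $H$.
Take $N=\lceil H^{1/(k+1)}\rceil$.
\end{proof}

\section{Register Games}\label{sec:reg}

We describe our constructions in a language that hides the passage of time.

\begin{definition}
A \emph{register game} has $m$ registers with values in $[0,1]$, and finitely many
instructions. An instruction $q$ has an owner, a non-empty set of successor
instructions, at most one target register, and a \emph{charge} $P_q:\R^m\to\R$, which
is an affine function with integer coefficients. In one \emph{step} from the state
$(q,r)$, the price $P_q(r)$ is paid. The owner then writes any number of $[0,1]$ into
the target register, if there is one, and picks a successor.
\end{definition}

A register game is a game arena, and we consider its mean-payoff game. It has no
guards, so a relation between registers can only be enforced through charges.

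We present register games as programs. Variables of finite range are stored in the
instruction. So is a permutation of the register names, which lets us use
$\kw{swap}(u,w)$ without taking a step. Charges are $0$ unless stated otherwise. The
instruction $\kw{stop}\ P$ has charge $P$, has no target register, and is its own only
successor. A play that reaches it with register contents $r$ has mean payoff $P(r)$.

The next lemma stores a number by resetting a clock whenever it reaches $1$. This is
the wrapping technique of~\cite{HKPV98}, which is also used in the widgets
of~\cite{BBM06,GJKT16}.

\begin{lemma}\label{lem:compile}
For every register game with $m$ registers there is a PTGA with $m+1$ clocks,
non-strict constraints, and a location $\ell_q$ for each instruction $q$, such that any
mean payoff that a player can guarantee from $(q,r)$ can also be guaranteed from
$(\ell_q,(r,0))$. There is also a binary-priced such PTGA for which this holds when
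$r=\mathbf 0$.
\end{lemma}
\begin{proof}
The clocks are $x_1,\dots,x_m$ and $z$. A step is implemented by $J\geq1$
\emph{charging rounds} followed by one \emph{executing round}. A round starts with
$z=0$ and $x_j=r_j$ for all $j$. The locations are the triples $(q,i,U)$, where
$1\leq i\leq J+1$ is the number of the round, and $U\subseteq\{1,\dots,m\}$ lists the
clocks not yet reset in this round. They belong to the owner of $q$. We put
$\ell_q=(q,1,\{1,\dots,m\})$. Call $j$ \emph{free} if $i=J+1$ and $j$ is the target
register of $q$.
\begin{itemize}
\item The invariant of $(q,i,U)$ is the conjunction of $z\leq1$, of $x_j\leq z$ for
$j\notin U$, of $0\leq x_j-z\leq1$ for $j\in U$, and of $x_j\leq1$ for those $j\in U$
that are not free.
\item For $j\in U$, an edge to $(q,i,U\setminus\{j\})$ resets $x_j$. It is unguarded if
$j$ is free, and has guard $x_j=1$ otherwise.
\item If $U=\emptyset$, an edge with guard $z=1$ resets $z$ and starts the next round.
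In the executing round there is one such edge to $\ell_{q'}$ for each successor $q'$.
\end{itemize}
Every state has an available action. If $U$ contains a free index, its clock can be
reset at once. If $U$ is non-empty and has no free index, one waits until its largest
clock reaches $1$. If $U$ is empty, one waits until $z=1$.

A round lasts one time unit and has $m+1$ transitions. If $j$ is not free, then $x_j$
is reset at time $1-r_j$ and ends the round with value $r_j$. A free clock is reset at
a time $\tau\in[0,1]$ chosen by the owner, and ends with value $1-\tau$. Apart from
$\tau$ and the successor, the only choice is the order of simultaneous resets. It
affects neither the price of a round nor its final state, and we allow it to be made
arbitrarily. So every strategy of the register game can be followed in the PTGA.

A step consists of $R=(J+1)(m+1)$ transitions. It remains to make its total price
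$R\cdot P_q(r)$. Since prices are bounded, the average price per transition then has
the same upper and lower limits as the average charge per step.

Executing rounds have rate $0$. Let $e_U\in\{0,1\}^m$ be the indicator vector of the
complement of $U$, and let $U(\tau)$ be the set $U$ at time $\tau$ of a charging round.
The index $j$ is outside $U(\tau)$ for $r_j$ time units. As $P_q$ is affine,
\[
\int_0^1P_q(e_{U(\tau)})\,d\tau=P_q(r).
\]
For the first claim, take $J=1$, give $(q,1,U)$ the rate $R\cdot P_q(e_U)$, and give all
edges price $0$.

For the second claim, let $W\geq1$ be an integer that bounds every $|P_q|$ on
$[0,1]^m$, and take $J=2W$. For $i\leq J$, give $(q,i,U)$ rate $1$ if
$i\leq P_q(e_U)+W$, and rate $0$ otherwise. The $J$ charging rounds then cost
$P_q(r)+W$ together. Now multiply all constants in clock constraints by $R$, which
multiplies all delays by $R$, and give every edge the price $-W$. A step then costs
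$R(P_q(r)+W)-RW=R\cdot P_q(r)$.
\end{proof}

As a first application, two registers already give a transcendental value. The idea
that multiplications by rationals produce an irrational rotation is known from Kari's
aperiodic tile set~\cite{Kar96}.

\begin{proposition}\label{prop:log}
There is a binary-priced PTGA with three clocks whose value is $\log_23$.
\end{proposition}
\begin{proof}
Use registers $u,w$, and repeat the following three steps forever.
\begin{enumerate}
\item Min picks $j\in\{1,2\}$ and writes $w$.
\item Max picks $\sigma\in\{-1,1\}$.
\item Charge $3(j+\sigma\varphi)$, where $\varphi=2^j(1+w)-3(1+u)$. Then $\kw{swap}(u,w)$.
\end{enumerate}
The mean payoff is the average of $j+\sigma\varphi$ over the iterations. Since $\log_2$
is $1$-Lipschitz on $[2,\infty)$,
\[
\bigl|\,j-\bigl(\log_23+\log_2(1+u)-\log_2(1+w)\bigr)\bigr|\leq|\varphi| .
\]
The terms $\log_2(1+u)-\log_2(1+w)$ telescope over the iterations, so their partial
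sums are bounded. Max guarantees at least $\log_23$ by making $\sigma\varphi=|\varphi|$.
Min guarantees at most $\log_23$ by making $\varphi=0$. She can do so with $j=1$ if
$u\leq1/3$, and with $j=2$ otherwise. Now apply Lemma~\ref{lem:compile}.
\end{proof}

The number $\log_23$ is transcendental by the Gelfond--Schneider theorem.

\section{Realizing All \texorpdfstring{$\E$}{E}-Computable Values}\label{sec:univ}

The game for a function $f$ works as follows. Min names a number $y$ and claims that
$f(\xi)\leq y$. If Max disagrees, he chooses a scale $h$ comparable to $f(\xi)-y$ and
refutes the claim by a computation at that scale. A successful refutation raises the
payoff from $y$ by a fixed multiple of $h$. We first describe the computation over the
integers, and then show how to run it on registers.

\subsection{Bounded Counter Games}

A \emph{counter game} is a finite program whose counters range over $\{0,\dots,N\}$.
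The bound $N\geq1$ is a parameter and is not part of the program. Some counters hold the
input, and the others start at $0$. The instructions are:
\begin{itemize}
\item a choice among finitely many continuations, made by Min or by Max;
\item a test $a\leq a'$, where each side is a counter, $0$ or $N$;
\item an update $a:=a\pm1$, which the program executes only if the result is in range;
\item \kw{accept} and \kw{reject}, which end the play.
\end{itemize}
We require that all plays are finite, for every $N$ and every input. Max \emph{wins} if
he can force \kw{accept}. Otherwise Min can force \kw{reject}.

The next lemma is the simulation of polynomial time by alternating logarithmic space,
due to Chandra, Kozen and Stockmeyer~\cite{CKS81}. Appendix~\ref{app:cks} proves it in
this form.

\begin{lemma}\label{lem:cks}
Let $c\geq1$ be an integer, and let $\Phi(N,a)$, for $a\in\{0,\dots,N\}^{d+1}$, be a
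predicate decidable in time $O(N^c)$. There are an integer $N_0\geq1$ and a counter game
with $4c+d+3$ counters such that the following holds. If Max wins with bound $N$ and
input $a$, then $\Phi(N,a)$ is true. The converse holds whenever $N\geq N_0$.
\end{lemma}

\subsection{Error-Correcting Simulation}

Fix a counter game $\Cc$ with at least two counters, and an integer $\Lambda\geq1$. We
define a register program $\Sim(\Cc)$. It has a register $r_a$ for each counter $a$, a
scratch register $w$, and registers $y$ and $h$ that it never changes. The intention is
that $h=1/N$ for a power of two $N$, and that $r_a=a/N$.

\para{Assertions}
We use the following abbreviations, where $\varphi$ is affine with integer
coefficients.
\begin{center}
\begin{tabular}{ll}
\kw{succeed}: & $\kw{stop}\ y+\Lambda h$.\\
\kw{fail}: & $\kw{stop}\ y$.\\
$\kw{assert}\ \varphi\leq0$: & Min either continues, or moves to
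$\kw{stop}\ y+\Lambda(h-8\varphi)$.
\end{tabular}
\end{center}
Asserting an equation means asserting both inequalities. So Min can cancel the reward
$\Lambda h$ exactly when an assertion is violated by $h/8$ or more.

\para{Audits}
Smaller errors go unpunished, and could build up over many steps. To prevent this, Min
may ask Max to exhibit the binary expansion of a counter register $u$. Let $v$ be any
other counter register. The procedure $\kw{audit}(u)$ never returns, so it may
overwrite both.
\begin{enumerate}
\item Max writes $v$; $\kw{assert}\ v=h$.
\item As long as Max wishes, repeat:
\begin{enumerate}
\item Max picks $\sigma\in\{0,1\}$ and writes $w$; $\kw{assert}\ w=2u-\sigma$;
$\kw{swap}(u,w)$;
\item Max writes $w$; $\kw{assert}\ w=2v$; $\kw{swap}(v,w)$.
\end{enumerate}
\item $\kw{assert}\ v=1$; Max picks $\sigma\in\{0,1\}$; $\kw{assert}\ u=\sigma$;
\kw{succeed}.
\end{enumerate}
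At the instruction $\kw{check}(u)$, Min either continues or starts $\kw{audit}(u)$.
Errors made during an audit are doubled as it proceeds. They are therefore halved when
it is read backwards, which is what the proof below uses. This is the shadowing
property of the doubling map.

\para{The program}
$\Sim(\Cc)$ first executes $\kw{check}(r_a)$ for every counter $a$. It then follows $\Cc$,
with the instructions translated as follows.
\begin{itemize}
\item Choices are unchanged, \kw{accept} becomes \kw{succeed}, and \kw{reject} becomes
\kw{fail}.
\item At a test $a\leq a'$, Max announces the outcome. If he announces true, the program
asserts $r_a-r_{a'}\leq0$. If he announces false, it asserts $r_{a'}-r_a+h\leq0$. The
constants $0$ and $N$ are represented by the constants $0$ and $1$.
\item An update $a:=a\pm1$ becomes: Max writes $w$; $\kw{assert}\ w=r_a\pm h$;
$\kw{swap}(r_a,w)$; $\kw{check}(r_a)$.
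\end{itemize}
We say that Min \emph{challenges} when she stops at an assertion or starts an audit. In
the next two lemmas, the registers of the non-input counters are initially $0$.

\begin{lemma}[Completeness]\label{lem:complete}
Suppose that $h=1/N$ with $N=2^n$, and that the input registers hold $a/N$ for an
integer vector $a$. Then Max can follow any strategy of $\Cc$ in such a way that, until
Min challenges, the play simulates exactly a play of $\Cc$ with bound $N$ and input $a$,
and every challenge leads to a stop with payoff at least $y+\Lambda h$.
\end{lemma}
\begin{proof}
Max plays \emph{honestly}: he writes exact values and announces true outcomes. In an
audit he runs the loop $n$ times, taking $\sigma=1$ if and only if $u>1/2$. After $j$
iterations, $v=2^{j-n}$ and $u\in[0,1]\cap2^{j-n}\Z$. After $n$ iterations, $v=1$ and
$u\in\{0,1\}$. So every assertion has $\varphi\leq0$, and an audit that Min does not
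interrupt reaches \kw{succeed}.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Let the other registers have arbitrary contents, and put $\eta=h/8$. Then Min can force
a stop with payoff at most $y$, unless there are $N=2^n$ and an input vector $a$ with
entries in $\{0,\dots,N\}$ such that
\begin{enumerate}[label=(\alph*)]
\item $|h-1/N|<2\eta$;
\item each input register differs from the corresponding entry of $a/N$ by less than
$\eta$; and
\item Max wins $\Cc$ with bound $N$ and input $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Min stops at the first assertion with $\varphi\geq\eta$, if there is one. The payoff is
then $y+\Lambda(h-8\varphi)\leq y$. So every assertion that the play passes has
$\varphi<\eta$. If $h=0$, no equation can be passed, and Min only needs to start the
first audit. Assume $h>0$.

\emph{Audits.}
Let $u_j,v_j$ be the values of $u,v$ after $j$ iterations of the loop. We have
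$v_0>h-\eta=7\eta$ and $v_{j+1}-\eta>2(v_j-\eta)$. Since $v_j\leq1$, the loop cannot run
forever. So an audit ends either with Min stopping as above, or with \kw{succeed}.

Suppose it reaches \kw{succeed} after $n\geq0$ iterations. We claim that, for
$0\leq j\leq n$,
\[
|v_j-2^{j-n}|<\eta\qquad\text{and}\qquad|u_j-g_j|<\eta\ \text{ for some }
g_j\in[0,1]\cap2^{j-n}\Z .
\]
For $j=n$ these are the final assertions. Suppose the claim holds for $j+1$. Let
$\sigma$ be the bit picked in iteration $j+1$, and put $g_j=(g_{j+1}+\sigma)/2$. Then
\[
|u_j-g_j|\leq\tfrac12|2u_j-\sigma-u_{j+1}|+\tfrac12|u_{j+1}-g_{j+1}|<\eta ,
\]
and the same calculation applies to $v_j$. This proves the claim. With $j=0$ and
$|v_0-h|<\eta$ it gives
\begin{equation}\label{eq:audit}
|h-2^{-n}|<2\eta\qquad\text{and}\qquad|u_0-i\,2^{-n}|<\eta\ \text{ for some }
i\in\{0,\dots,2^n\}.
\end{equation}

\emph{The scale.}
The first condition in~\eqref{eq:audit} says that $\frac34h<2^{-n}<\frac54h$. As
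$5/3<2$, at most one $n$ satisfies it. If none does, Min starts the first audit, which
cannot succeed. Otherwise let $N=2^n$ for this $n$, so that
\begin{equation}\label{eq:scale}
6\eta<1/N .
\end{equation}
Call a number \emph{legible} if it is at distance less than $\eta$ from $i/N$ for some
$i\in\{0,\dots,N\}$. By~\eqref{eq:scale} this $i$ is unique, and we call it the
\emph{reading} of the number. At $\kw{check}(u)$, Min starts an audit if and only if $u$
is not legible. By~\eqref{eq:audit}, such an audit cannot succeed.

\emph{The simulation.}
It remains to consider plays in which Min does not challenge. In such a play, every
counter register is legible initially and after each of its updates. Every assertion
made for a test or an update therefore has the form
$\varphi=\rho-\rho'+\epsilon h$, where $\epsilon\in\{-1,0,1\}$ and $\rho,\rho'$ are
legible. Let $i,i'$ be their readings. Replacing $\rho,\rho',h$ by $i/N,i'/N,1/N$
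changes $\varphi$ by less than $4\eta$. Since $\varphi<\eta$,
\[
(i-i'+\epsilon)/N<5\eta<1/N .
\]
The numerator is an integer, so $i-i'+\epsilon\leq0$. Thus all assertions hold exactly
for the readings, and the readings follow a play of $\Cc$ with bound $N$. The non-input
counters start with reading $0$.

Let $a$ be the initial reading of the input registers. Conditions (a) and (b) hold. If
(c) fails, Min makes her choices according to a strategy of $\Cc$ that forces
\kw{reject}. The play then reaches \kw{fail}, with payoff $y$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proposition}\label{prop:real}
Let $f:[0,1]^d\to\R$ be Lipschitz and computable in time $O(2^{cn})$, where $c\geq1$ is
an integer. There is a register game with $4c+2d+6$ registers in which, from the initial
instruction and the contents $(\xi,\mathbf 0)$, Min can force a stop with payoff at most
$f(\xi)$, and Max can force a stop with payoff at least $f(\xi)$.
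\end{proposition}
\begin{proof}
For a large integer $M$, the function $(f+M)/(2M)$ is $1$-Lipschitz, has values in
$[0,1]$, and is computable in time $O(2^{cn})$. A game for it becomes a game for $f$ when
each $\kw{stop}\ P$ is replaced by $\kw{stop}\ 2MP-M$. So we may assume that $f$ itself
has these properties. Let $F$ be its approximation, as in Section~\ref{sec:prelim}.

For $a=(a_0,\dots,a_d)$, put $\xi^a=(a_1/N,\dots,a_d/N)$. Let $\Phi(N,a)$ say that
\[
N=2^n\text{ for some }n\geq0,\quad\text{and}\quad F(n,\xi^a)\geq a_0+4 .
\]
This is decidable in time $O(N^c)$. Let $\Cc$ and $N_0$ be given by Lemma~\ref{lem:cks},
and put $\Lambda=16N_0$. Write $r_0,\dots,r_d$ for the registers of the input counters.
The game has the registers $\xi_1,\dots,\xi_d,y,h,w$ and the $4c+d+3$ counter registers.
Its program is:
\begin{enumerate}
\item Min writes $y$.
\item Max either moves to $\kw{stop}\ y$, or continues.
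\item Max writes $h$ and $r_0,\dots,r_d$.
\item $\kw{assert}\ y-r_0\leq0$. For $1\leq i\leq d$, $\kw{assert}\ r_i-\xi_i\leq0$ and
$\kw{assert}\ \xi_i-r_i-h\leq0$.
\item Run $\Sim(\Cc)$.
\end{enumerate}

\emph{Max can force at least $f(\xi)$.}
If $y\geq f(\xi)$, he stops in line~2. Otherwise let $\Delta=f(\xi)-y\in(0,1]$, and let
$N=2^n$ be the least power of two with $N\geq8N_0/\Delta$. Then $N\geq N_0$,
$N\Delta\geq8$ and $\Lambda/N>\Delta$. Put $a_0=\lceil Ny\rceil$, and
$a_i=\lfloor N\xi_i\rfloor$ for $i\geq1$. Max writes $h=1/N$ and $r_i=a_i/N$, so all
assertions of line~4 are true. Moreover,
\[
F(n,\xi^a)\geq Nf(\xi^a)-1\geq Nf(\xi)-2\geq Ny+6\geq a_0+4 .
\]
So Max wins $\Cc$. By Lemma~\ref{lem:complete}, he can force a stop with payoff at least
$y+\Lambda h>y+\Delta=f(\xi)$.

\emph{Min can force at most $f(\xi)$.}
She writes $y=f(\xi)$. In line~4 she stops if some assertion has $\varphi\geq\eta=h/8$.
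A stop in line~2 or line~4 then has payoff at most $y$. If line~5 is reached,
Lemma~\ref{lem:sound} gives the claim, provided that no $N$ and $a$ satisfy its
conditions (a)--(c). Suppose that some do. By (a) we have $\eta<1/(6N)$. By (b) and
line~4,
\[
\|\xi-\xi^a\|\leq h+2\eta=10\eta<\frac2N
\qquad\text{and}\qquad
y<\frac{a_0}N+2\eta<\frac{a_0+1}N .
\]
By (c), $\Phi(N,a)$ is true. Hence
\[
f(\xi)>f(\xi^a)-\frac2N\geq\frac{F(n,\xi^a)-3}{N}\geq\frac{a_0+1}N>y ,
\]
which contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:upper}. By Proposition~\ref{prop:real} and
Lemma~\ref{lem:compile}, every $\E$-computable function that is Lipschitz on the whole
cube is realized. For $d=0$, these two results also give the last sentence of the
theorem.

Now let $f$ be $\E$-computable and $L$-Lipschitz on each region, with $L$ an integer. For
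a region $\zeta$, take McShane's extension~\cite{McS34}
\[
f_\zeta(\xi)=\inf_{\xi'\in\zeta}\bigl(f(\xi')+L\|\xi-\xi'\|\bigr).
\]
It is $L$-Lipschitz on the cube and agrees with $f$ on $\zeta$. We show that it is
$\E$-computable.

If $2^n\geq d+1$, then each $\xi'\in\zeta$ is within $(d+2)2^{-n}$ of a point of
$\zeta\cap D_n$. To see this, let $0=t_0<\dots<t_l=1$ be the distinct numbers among
$0,\xi'_1,\dots,\xi'_d,1$, so that $l\leq d+1$. Replace $t_j$ by
$2^{-n}(\lfloor(2^n-l)t_j\rfloor+j)$. This fixes $0$ and $1$, preserves the strict order,
and moves each number by at most $(l+1)2^{-n}$.

The expression under the infimum is $2L$-Lipschitz in $\xi'\in\zeta$. So we obtain
$f_\zeta(\xi)$ to precision $2^{-n}$ by minimizing an approximation of that expression
over $\zeta\cap D_{n'}$, for some $n'=n+O(1)$. This takes time $2^{O(n)}$.

Realize each $f_\zeta$ by a PTGA. By adding unused registers, we may assume that these
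PTGAs have the same clocks. Take their disjoint union and add a new location. Its
invariant requires the first $d$ clocks to be at most $1$ and the others to be $0$, so no
time can pass there. For each $\zeta$, it has an edge with guard $\zeta$ to the initial
location for $f_\zeta$. The resulting PTGA realizes $f$.
\end{proof}

The construction uses $4c+7$ clocks for a real number computable in time $O(2^{cn})$.
So eleven clocks suffice for every polynomial-time computable real, such as $\pi$. We
have not tried to minimize this number.

\section{Lower Bound Results}\label{sec:lower}

\subsection{A Hierarchy in the Number of Clocks}

\begin{theorem}\label{thm:hier}
For every integer $c\geq2$ there is a binary-priced PTGA with $4c+7$ clocks whose value
is not computable in time $O(2^{(c-1)n})$. Consequently, for every $k$, some real number
is realized with $O(k)$ clocks but not with $k$ clocks.
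\end{theorem}
\begin{proof}
There is a set $A$ of positive integers such that $j\in A$ is decidable in time
$O(4^{cj})$ but not in time $O(4^{(c-1)j})$. This is the usual diagonalization. On input
$j$, take the machine whose index is the exponent of $2$ in $j$, and simulate it on $j$
with logarithmic overhead~\cite{HS66}. Cut the simulation off after $4^{cj}$ steps of the
simulator, and accept if and only if the machine has rejected. Every machine is tried on
infinitely many $j$. If it runs in time $O(4^{(c-1)j})$, the simulation finishes for all
large $j$, so the machine does not decide $A$.

Let $\alpha=\sum_{j\in A}4^{-j}$. Summing over $j\leq\lceil n/2\rceil$ and rounding
computes $\alpha$ in time $O(2^{cn})$. By Proposition~\ref{prop:real} and
Lemma~\ref{lem:compile}, $\alpha$ is the value of a binary-priced PTGA with $4c+7$ clocks.

On the other hand, $4^j\alpha\in[I,I+\frac13]$ for an integer $I$ that is odd if and only
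if $j\in A$. An approximation of $\alpha$ within $2^{-2j-2}$ determines $I$. So if $\alpha$
were computable in time $O(2^{(c-1)n})$, then $A$ would be decidable in time
$O(4^{(c-1)j})$.

For the last claim, take $c=\gamma k+1$ and apply Theorem~\ref{thm:upper}.
\end{proof}

The game in Theorem~\ref{thm:hier} is fixed, and only the precision varies. So the lower
bound does not come from a succinct encoding of the automaton, and no preprocessing of
the automaton avoids it.

\subsection{Value Iteration and Optimality Equations}

With strict guards, the optimality equations can fail just because a supremum is not
attained. The next theorem exhibits a different obstruction: Max can collect arbitrarily
large transient rewards without changing the gain.

\begin{theorem}\label{thm:slow}
For every $k\geq5$ there is a PTGA with $k$ clocks and non-strict constraints, and a state
$s_0=(\ell,\mathbf 0)$, such that:
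\begin{enumerate}
\item $\Val(s_0)=0$, and both players have optimal strategies at $s_0$;
\item $V_H(s_0)\geq\frac12H^{1-1/(k-3)}-O(1)$;
\item the optimality equations have no real-valued solution.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c=k-3\geq2$. Let $\Cc$ be a counter game with $c$ counters, no input and no choices,
which counts in base $N+1$ from $0$ to $(N+1)^c-1$ and then rejects. It makes at least
$N^c$ updates.

In our register game, Max writes $h$, and then $\Sim(\Cc)$ is run with $\Lambda=1$ and with
the constant $0$ in place of $y$. Every instruction of $\Sim(\Cc)$ other than a stop is
given the charge $h$. There are $c+2$ registers, so the first construction of
Lemma~\ref{lem:compile} gives a PTGA with $k$ clocks. We make one change to it. Each edge
that enters \kw{fail} now resets all clocks and leads to a sink location of rate $0$. The
sink has invariant $x_1=\dots=x_m=z\leq1$, and a loop of price $0$ with guard $z=1$ that
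resets all clocks. This changes no mean payoff, and makes \kw{fail} a single state
$s_\bot$.

\emph{Claim 1.}
Max never wins $\Cc$. So by Lemma~\ref{lem:sound}, Min can force a stop with payoff at
most $0$. By Lemma~\ref{lem:complete}, Max can force a stop with payoff at least $0$, by
playing honestly with $h=1/N$ for any power of two $N$.

\emph{Claim 2.}
Let $N$ be the least power of two with $N^c\geq H$, so that $N\leq2H^{1/c}$. Let Max play
honestly with $h=1/N$. Then \kw{fail} is not executed during the first $H$ steps, and any
other stop that is reached has charge at least $h$. So each of these steps except the
first has charge at least $h$. A step has $R$ transitions and costs $R$ times its charge.
Hence the first $H$ transitions cost at least $hH-O(1)$.

\emph{Claim 3.}
Suppose that $(G,B)$ is a solution. Let $s$ be a state at the start of a step of
$\kw{stop}\ P$, with register contents $r$. All plays from $s$ return to $s$ after $R$
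transitions, at total price $R\cdot P(r)$. By backward induction, the gain equations give
$G=G(s)$ along all these plays. The bias equations then give
$B(s)=R\cdot P(r)-R\cdot G(s)+B(s)$. So $G(s)=P(r)$. In the same way, $G(s_\bot)=0$.

Next, if Min can force a stop with payoff at most $\lambda$ from a state $s$, then
$G(s)\leq\lambda$. Otherwise the gain equations would allow Max to keep $G>\lambda$
forever, and in particular when the stop is reached. Symmetrically, if Max can force a
stop with payoff at least $\lambda$, then $G(s)\geq\lambda$.

Fix a power of two $N$. Call a finite play from $s_0$ \emph{quiet} if Max plays honestly
with $h=1/N$ and Min has not challenged. A quiet play is consistent with the strategies of
both players in Claim~1, so $G=0$ at its last state. If Min challenges next, the new state
has $G\geq h>0$ by Lemma~\ref{lem:complete}. So challenges do not take part in the bias
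equation. Also, Min has finitely many actions at each state, because she never writes.

It follows that a quiet play ending in $s$ has a quiet extension $s\xrightarrow{a}s'$
with $B(s)\geq\pi(s,a)+B(s')$. At a state of Max, take the honest action. At a state of
Min, take an action that attains the minimum in the bias equation. Repeating this leads
from $s_0$ to $s_\bot$, through at least $N^c$ steps of charge $1/N$. Therefore
\[
B(s_0)-B(s_\bot)\geq N^{c-1}.
\]
As $c\geq2$, this cannot hold for all $N$.
\end{proof}

\subsection{Optimal Strategies}

Specker~\cite{Spe59} constructed a computable function that attains its extremum at no
computable point. Such a function can be made Lipschitz and polynomial-time computable
(see~\cite{Ko91}), and so it can be turned into a game.

\begin{theorem}\label{thm:specker}
There is a binary-priced PTGA with non-strict constraints and value $0$ at
$(\ell,\mathbf 0)$, in which Min has an optimal strategy, but every optimal strategy of Min
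chooses a non-computable delay before Max has moved.
\end{theorem}
\begin{proof}
Run all programs in parallel. When the $j$-th program ($j\geq1$) outputs a rational on
input $j+3$, list the open interval of radius $2^{-j-2}$ around that rational. The listed
intervals cover all computable reals, and have total length at most $1/2$. By inserting
empty sets, arrange them in a sequence $I_1,I_2,\dots$ such that $I_i$ is computable in
time polynomial in $i$. For $\xi\in[0,1]$, put
\[
f(\xi)=\sum_{i\geq1}2^{-i}\operatorname{dist}(\xi,\R\setminus I_i).
\]
This function is non-negative, $1$-Lipschitz and computable in polynomial time. Its zeros
are the points outside all the $I_i$. So it has zeros, and none of them is computable.

Let Min write $\xi$, and continue with the game of Proposition~\ref{prop:real} for $f$.
Compile this game into a binary-priced PTGA. Max can guarantee $f(\xi)\geq0$, and Min
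guarantees $0$ by writing a zero of $f$ and following the proposition. So the value is
$0$, and an optimal strategy of Min must write a zero of $f$. The number she writes is a
rational affine combination of her delays during the first step. Hence one of these
delays is not computable.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cks}}\label{app:cks}

Encode $(N,a)$ as a word of length $N+1$ whose $i$-th letter, for $0\leq i\leq N$, lists
the truth values of $i\leq a_0,\dots,i\leq a_d$. A multitape machine recovers $N$ and $a$
in binary from this word in time $O(N)$. By the usual quadratic simulation, a
deterministic machine $\mathcal M$ with a single one-way infinite tape decides $\Phi$ from
the word in time $O(N^{2c})$. We may assume that $\mathcal M$ starts in cell $0$, and
finishes by returning to cell $0$ and staying there in an accepting or rejecting state.

Put $Z=(N+1)^{2c+1}$. Choose $N_0$ such that, for $N\geq N_0$, the machine finishes within
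$Z-1$ steps. Let $C(t,i)$ be the content of cell $i$ at time $t$, including the state of
$\mathcal M$ if the head is there. For $t>0$, it is a fixed function of the contents of
cells $i-1$, $i$ and $i+1$ at time $t-1$. Here cell $-1$ is an end marker, and cell $Z$ is
blank at all times before $Z$.

Besides its $d+1$ input counters, the counter game stores two numbers $t,i<Z$ in base
$N+1$, using $2c+1$ counters for each. It can increment and decrement them, and compare
them with $0$ and $Z-1$. Its finite control stores a claimed value of $C(t,i)$.

The game first sets $t=Z-1$, with $i=0$, and Max claims a content that includes the
accepting state. While $t>0$, Max names contents for the three cells at time $t-1$. The
game rejects if they do not yield the current claim, or if they misstate cell $-1$ or cell
$Z$. Otherwise Min picks one of these cells with index in $\{0,\dots,Z-1\}$, and $t$, $i$
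and the claim are updated. When $t=0$, the game accepts if and only if the claim is true.
It can decide this: if some digit of $i$ other than the lowest is non-zero, the cell is
blank, and otherwise its content is found by comparing the lowest digit with
$0,a_0,\dots,a_d$.

All plays are finite, because $t$ decreases. If the current claim is true, Max can keep it
true. If it is false and the game does not reject, then one of the named contents that Min
may pick is false, so she can keep the claim false. Hence Max wins if and only if
$\mathcal M$ has accepted by time $Z-1$. This implies $\Phi(N,a)$, and for $N\geq N_0$ it is
equivalent to $\Phi(N,a)$. \qed

\section{Mean Payoff per Time Unit}

Brenguier, Cassez and Raskin~\cite{BCR14} divide the accumulated price by the elapsed
time instead of the number of transitions. Call a PTGA \emph{non-Zeno} if there is an
integer $\kappa$ such that any $\kappa$ consecutive transitions take at least one time
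unit.

\begin{theorem}
For mean payoff per time unit, a function $f:[0,1]^d\to\R$ is realized by a non-Zeno PTGA
if and only if it is regionally Lipschitz and $\E$-computable.
\end{theorem}
\begin{proof}
The PTGAs built in the proof of Theorem~\ref{thm:main} are non-Zeno, since each round
lasts one time unit. In the first construction of Lemma~\ref{lem:compile}, a step lasts two
time units. If we use the rates $2P_q(e_U)$ in place of $R\cdot P_q(e_U)$, the average price
per time unit equals the average charge per step. This proves sufficiency.

For necessity, let $\Val_\lambda$ be the value per transition after $\lambda\in\R$ has been
subtracted from all rates. The proofs of Lemmas~\ref{lem:refine} and~\ref{lem:lip} apply
to real rates without change. The first $j$ transitions of a play take between
$j/\kappa-1$ and $Kj$ time units. Hence, for $\lambda<\lambda'$,
\[
(\lambda'-\lambda)/\kappa\leq\Val_\lambda(s)-\Val_{\lambda'}(s)\leq K(\lambda'-\lambda).
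\]
So $\lambda\mapsto\Val_\lambda(s)$ has a unique zero $\lambda(s)$, and
\begin{equation}\label{eq:slope}
|\lambda-\lambda(s)|/\kappa\leq|\Val_\lambda(s)|\leq K|\lambda-\lambda(s)| .
\end{equation}
Taking $\lambda=0$ shows that $|\lambda(s)|\leq W':=\kappa W(K+1)$.

If $\lambda>\lambda(s)$, then $\Val_\lambda(s)<0$. So Min can ensure that the accumulated
price is eventually always below $\lambda$ times the elapsed time. The symmetric statement
holds for Max if $\lambda<\lambda(s)$. Therefore $\lambda(s)$ is the value per time unit.

Let $s=(\ell,\nu)$ and $s'=(\ell,\nu')$, with $\nu,\nu'$ in the same region.
By~\eqref{eq:slope} and Lemma~\ref{lem:lip},
\[
|\lambda(s)-\lambda(s')|\leq\kappa\,|\Val_{\lambda(s)}(s')|\leq2\kappa(W+W')\|\nu-\nu'\| .
\]
Finally, let $\varepsilon=2^{-n'}$. For each multiple $\lambda$ of $\varepsilon$ in
$[-W',W']$, compute $\Val_\lambda(s)$ within $\varepsilon$ as in Theorem~\ref{thm:upper}.
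This takes time $2^{O(n')}$ in total. Choose the $\lambda$ whose estimate has the least
absolute value. By~\eqref{eq:slope}, it satisfies $|\Val_\lambda(s)|\leq(K+2)\varepsilon$,
and hence $|\lambda-\lambda(s)|\leq\kappa(K+2)\varepsilon$. Taking $n'=n+O(1)$ shows that the
realized function is $\E$-computable.
\end{proof}

\end{document}
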